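# Every Lattice Embeds into the Lattice of Interpretability Types

Claude

*Autonomous unpublished manuscript*

## Introduction

A basic way to compare two equational theories is to ask whether the operations of one can be defined by terms of the other. A variety $\mathcal V$ is *interpretable* in a variety $\mathcal W$, written $\mathcal V\le\mathcal W$, if the operation symbols of $\mathcal V$ can be replaced by terms of $\mathcal W$ so that all identities of $\mathcal V$ hold. Neumann [10] observed that varieties, taken up to mutual interpretability, form a class-sized lattice $\mathfrak L$, the *lattice of interpretability types*. Maltsev conditions correspond to filters of $\mathfrak L$, and the same order underlies the algebraic approach to constraint satisfaction [1].

García and Taylor [6] began the systematic study of $\mathfrak L$ in 1984 and showed, among other things, that it is not modular. Later work concerns its covering relation [9] and its prime filters [11]. The universality results of Trnková and Barkhudaryan [12] for the category of clones imply that every poset order-embeds into $\mathfrak L$. This says little about joins and meets, because every poset also order-embeds into a distributive lattice. It leaves the following question.

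**Problem.** Which lattices are sublattices of $\mathfrak L$? In particular, does $\mathfrak L$ obey an identity, or an implication between equations, that fails in some lattice?

To the best of our knowledge this problem has been open, and we know of no earlier embedding even of the five-element lattice $M_3$. We give a complete answer, in the spirit of Whitman's theorem for partition lattices [14].

**Theorem 5.1.** *Every lattice is isomorphic to a sublattice of $\mathfrak L$. The representing varieties can be chosen to be congruence permutable.*

The difficulty is that the join of two varieties is their free combination: the two families of operations share nothing but the underlying set $A$. Yet in a copy of $M_3$, any two atoms together must interpret the third. We obtain the necessary interaction by multiplying direct factors of $A$ defined by one variety with direct factors defined by the other.

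### Contributions and Structure

Section 1 fixes the terminology.

In Section 2 we turn pointed preordered abelian groups into varieties, preserving joins and meets. To see that no new interpretations arise, we combine the realization theorem of Bergman and Dicks [2, 3] with a cardinality argument.

In Section 3 we represent a lattice by cones in a free abelian group. The group is built from a tree, as in the embedding of arbitrary lattices into lattices of convex sets by Wehrung and Semenova [13]. The new ingredient is a uniform decomposition of functionals (Lemma 3.3).

In Section 4 we encode these cones relative to a single point, using groups with prescribed endomorphism ring [4, 5].

Section 5 contains the proof of the main theorem and its analogue for rings. Apart from textbook facts, the only results we use without proof are Theorems 2.6 and 4.2.

## 1 Preliminaries

### Notation

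- Signatures are arbitrary sets of operation symbols of positive finite arity. A *constant* is a unary term $c$ with $c(x)\approx c(y)$.
- $\operatorname{Clo}(\mathcal V)$ is the abstract clone of terms of $\mathcal V$ modulo its identities.
- Rings and ring homomorphisms are unital. Groups are abelian and monoids are commutative; both are written additively.

### 1.1 The Interpretability Lattice

We have $\mathcal V\le \mathcal W$ if and only if there is a clone homomorphism $\operatorname{Clo}(\mathcal V)\to\operatorname{Clo}(\mathcal W)$. Every abstract clone is the clone of a variety, so we use $\le$ for clones as well. The join $\mathcal V\vee\mathcal W$ is given by the disjoint union of the signatures and the identities. The meet $\mathcal V\wedge\mathcal W$ is given by the direct product $\operatorname{Clo}(\mathcal V)\times\operatorname{Clo}(\mathcal W)$.

### 1.2 Clones of Objects

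An essentially small category $\mathcal C$ is *admissible* if it has finite products, its idempotents split, and every object receives a morphism from the terminal object. In such a category, every direct factor of an object is a retract of that object.

The isomorphism classes $[S]$ of objects form a monoid $M(\mathcal C)$ with $[S]+[S']=[S\times S']$. For an object $A$, the morphisms $A^n\to A$ with $n\geq 1$ form a clone $\operatorname{Clo}(A)$.

**Example 1.1.** Let $\mathcal V$ be a variety with a constant $c$. Take as objects the pairs $(n,e)$, where $e$ is an $n$-tuple of $n$-ary members of $\operatorname{Clo}(\mathcal V)$ with $e\circ e=e$. A morphism $(n,e)\to(m,e')$ is an $m$-tuple $f$ of $n$-ary members with $e'\circ f\circ e=f$. This category is admissible, with terminal object $(1,c)$. The object $A_{\mathcal V}:=(1,x)$ satisfies $\operatorname{Clo}(A_{\mathcal V})=\operatorname{Clo}(\mathcal V)$. △

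**Example 1.2.** For a ring $R$, the category $\operatorname{Proj}(R)$ of finitely generated projective right $R$-modules is admissible. Its objects are described by idempotent matrices, and ring homomorphisms induce product-preserving functors. The clone $\operatorname{Clo}(R)$ of the object $R$ consists of the operations $r_1x_1+\dots+r_nx_n$. △

### 1.3 Pointed Preordered Groups

A *pointed preordered group* is a triple $X=(H,D,u)$, where $H$ is a group, $D\subseteq H$ is a submonoid (the *cone*), and $u\in H$ is arbitrary (the *point*). A *morphism* is a group homomorphism that maps cone into cone and point to point. We write $X\to Y$ if a morphism exists. For $v\in H$ we put $X\langle v\rangle:=(H,D,v)$.

Products $X\times Y$ are formed componentwise. The coproduct $\bigsqcup_i X_i$ is the direct sum with all points identified, and its cone is generated by the images of the cones. Hence pointed preordered groups, ordered by $\to$ and taken up to equivalence, form a lattice $\mathfrak P$ with join $\sqcup$ and meet $\times$.

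## 2 From Preordered Groups to Varieties

The goal of this section is a lattice homomorphism $\mathfrak P\to\mathfrak L$ that is injective on groups below a prescribed size. Throughout the section, $\Lambda$ is a fixed uncountable field.

### 2.1 The Group of Direct Factors

An object $S$ of an admissible category $\mathcal C$ is *linear* if the variety of $\Lambda$-vector spaces is interpretable in $\operatorname{Clo}(S)$. Finite products of linear objects are linear, and product-preserving functors preserve linearity. The endomorphisms of a linear object form a $\Lambda$-vector space. Hence:

$$\text{a linear object with fewer than }|\Lambda|\text{ endomorphisms has exactly one.}\tag{1}$$

An object $A$ is *infinite* if $[A]=2[A]+x$ for some $x\in M(\mathcal C)$. In this case put $\varepsilon:=[A]+x$. Call $z\in M(\mathcal C)$ a *factor* of $A$ if $z+z'=[A]$ for some $z'$. Define $K(A):=(K,K^+,[A])$, where
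$$K:=\{z+\varepsilon\mid z\text{ a factor of }A\},\qquad K^+:=\{z+\varepsilon\mid z\text{ a linear factor of }A\}.$$

**Lemma 2.1.** *Let $A$ be infinite.*

1. *The element $\varepsilon$ does not depend on $x$, and $K(A)$ is a pointed preordered group with neutral element $\varepsilon$. Every element of $K$ is a factor of $A$.*
2. *If $[S]\in K$, then $S$ is infinite and $K(S)=K(A)\langle [S]\rangle$.*

*Proof.* (1) Let $u=[A]$. We have $u+\varepsilon=u$, and adding $x$ gives $\varepsilon+\varepsilon=\varepsilon$. If $\varepsilon'$ arises from another choice $x'$, then adding $x$ to $u+\varepsilon'=u$ gives $\varepsilon+\varepsilon'=\varepsilon$. By symmetry, $\varepsilon=\varepsilon'$.

Factors are closed under addition: if $z_1+z_1'=u=z_2+z_2'$, then $z_1+z_2+(z_1'+z_2'+x)=u$. The elements $0,u,x,\varepsilon$ are factors, and $0$ is linear. So $K$ consists of factors and contains $u$. Both $K$ and $K^+$ are closed under addition and have $\varepsilon$ as neutral element. If $z+z'=u$, then $z'+x+\varepsilon\in K$ is inverse to $z+\varepsilon$.

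(2) Let $v=[S]$ and compute in the group $K$. From $v=2v+(-v)$ we see that $S$ is infinite, with associated idempotent $v+(-v)=\varepsilon$. From $u=v+(u-v)$ and $v=u+(v-u)$ we see that $A$ and $S$ have the same factors. ∎

### 2.2 The Variety of a Preordered Group

We now describe by identities the existence of a morphism into $K(A)$. The idea of encoding a bijection by identities goes back to Jónsson and Tarski [8].

**Definition 2.2.** For $X=(H,D,u)$, let $\mathcal W(X)$ be the variety of sets $A$ equipped with

- a constant;
- for each $h\in H$, a retraction of $A$ onto a subset $S_h$, where the retraction for $h=u$ is the identity;
- for all $g,h\in H$, a bijection $S_g\times S_h\to S_{g+h}$;
- for each $d\in D$, a retraction of $A$ onto a subset $Z_d$, a $\Lambda$-vector space structure on $Z_d$, and a bijection $Z_d\times S_0\to S_d$.

All of this is equational. A retraction is a unary operation $e$ with $eex\approx ex$. Let $e,e',e''$ be retractions onto $S,S',S''$. A bijection $S\times S'\to S''$ consists of operations $m,l,r$ with
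$$e''m(ex,e'y)\approx m(x,y),\qquad e\,l\,e''x\approx lx,\qquad e'r\,e''x\approx rx,$$
$$l\,m(x,y)\approx ex,\qquad r\,m(x,y)\approx e'y,\qquad m(lx,rx)\approx e''x.$$
A vector space structure on $S$ consists of operations $f$ with $ef(ex_1,\dots,ex_n)\approx f(x_1,\dots,x_n)$ that satisfy the vector space axioms with each variable $x$ replaced by $ex$.

**Example 2.3.** For $X=(\mathbb Z/n,\{0\},1)$, every algebra of $\mathcal W(X)$ carries a term-definable bijection $A^{n+1}\to A$. △

**Lemma 2.4.** *Let $A$ be an object of an admissible category. Then $\mathcal W(X)\le \operatorname{Clo}(A)$ if and only if $A$ is infinite and $X\to K(A)$.*

*Proof.* Since idempotents split, $\mathcal W(X)\le\operatorname{Clo}(A)$ holds if and only if $A$ has retracts $S_h$ and linear retracts $Z_d$ with
$$S_u=A,\qquad S_g\times S_h\cong S_{g+h},\qquad Z_d\times S_0\cong S_d.\tag{2}$$

($\Rightarrow$) Put $\varphi(h)=[S_h]$. Then $[A]=2[A]+\varphi(-u)$, so $A$ is infinite and $\varepsilon=\varphi(0)$. We have $\varphi(h)+\varphi(u-h)=[A]$ and $\varphi(h)=\varphi(h)+\varepsilon$, so $\varphi(h)\in K$. For $d\in D$ we have $\varphi(d)=[Z_d]+\varepsilon$. Thus $[Z_d]$ is a linear factor and $\varphi(d)\in K^+$.

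($\Leftarrow$) Let $\varphi\colon X\to K(A)$ be a morphism. Choose $S_h$ in the class $\varphi(h)$, with $S_u=A$, and choose linear factors $[Z_d]$ with $[Z_d]+\varepsilon=\varphi(d)$. These objects are direct factors of $A$, hence retracts, and they satisfy (2). ∎

**Lemma 2.5.** *The map $X\mapsto\mathcal W(X)$ induces a lattice homomorphism $\mathfrak P\to\mathfrak L$.*

*Proof.* For every variety $\mathcal V$ with a constant we can apply Lemma 2.4 to $A_{\mathcal V}$. Taking $\mathcal V=\mathcal W(Y)$ shows that $X\to Y$ implies $\mathcal W(X)\le\mathcal W(Y)$. Taking $\mathcal V=\mathcal W(X)\vee\mathcal W(Y)$ gives $X\sqcup Y\to K(A_{\mathcal V})$, hence $\mathcal W(X\sqcup Y)\le\mathcal V$. So joins are preserved.

For meets, let $\mathcal V=\mathcal W(X_1\times X_2)$ and $A=A_{\mathcal V}$. We must show $\mathcal W(X_1)\wedge\mathcal W(X_2)\le\mathcal V$. Let $\varphi\colon X_1\times X_2\to K(A)$ be a morphism and let $u_i$ be the point of $X_i$. Choose objects $A_1,A_2$ in the classes $\varphi(u_1,0)$ and $\varphi(0,u_2)$. Then $A\cong A_1\times A_2$.

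By Lemma 2.1(2), the restriction of $\varphi$ to the $i$-th factor is a morphism $X_i\to K(A_i)$. Therefore $\mathcal W(X_i)\le\operatorname{Clo}(A_i)$. Finally, $(f_1,f_2)\mapsto f_1\times f_2$ is a clone homomorphism
$$\operatorname{Clo}(A_1)\times\operatorname{Clo}(A_2)\to\operatorname{Clo}(A_1\times A_2)\cong\operatorname{Clo}(\mathcal V).\qquad\blacksquare$$

### 2.3 Separations

To separate the varieties $\mathcal W(X)$ we use modules. A monoid is *conical* if $x+y=0$ implies $x=y=0$. An element $u$ is an *order unit* if every element is a summand of a multiple of $u$.

**Theorem 2.6** (Bergman [2], Bergman and Dicks [3]; see also [7, Theorem 8.1]). *Let $M$ be a conical monoid with an order unit $u\ne0$, and let $k$ be a field. Then there is a $k$-algebra $R$ and an isomorphism $M(\operatorname{Proj}(R))\cong M$ that maps $[R]$ to $u$.*

Over a $\Lambda$-algebra, every projective module is linear. We therefore pass to a subring that keeps the scalars only where they are wanted.

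**Lemma 2.7.** *Let $Y=(H,D,u)$ with $|H|<|\Lambda|$. Then there is a ring $R'$ such that the object $R'$ of $\operatorname{Proj}(R')$ is infinite and $Y\to K(R')\to Y$.*

*Proof.* Let $\mu=\max(|H|,\aleph_0)$, so $\mu<|\Lambda|$. Let $M_0$ be the free monoid on symbols $\hat d$ for $d\in D$. Define $\nu\colon M_0\to H$ by $\nu(\hat d)=d$; its image is $D$.

Let $M$ be the disjoint union of $M_0$ and $H$, with the given additions and with $i+h:=\nu(i)+h$ for $i\in M_0$ and $h\in H$. This is a conical monoid whose zero is the zero of $M_0$. Every summand of an element of $M_0$ lies in $M_0$. Extend $\nu$ by the identity on $H$ to a homomorphism $M\to H$. Then $m+(u-\nu(m))=u$ for all $m\in M$, so $u$ is a nonzero order unit.

Let $R$ be the $\Lambda$-algebra given by Theorem 2.6. For $m\in M$, choose an idempotent matrix $e_m$ over $R$ whose image $P_m$ has class $m$, with $e_u=(1)$. For all $m,m'$, choose matrices that describe an isomorphism $P_m\oplus P_{m'}\to P_{m+m'}$ and its inverse. The entries of all chosen matrices generate a subring $R_0$ with $|R_0|\le\mu$.

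Let $J$ be the sum of the images of all homomorphisms $P_i\to R$ with $i\in M_0$. It is a two-sided ideal of $R$ and contains the entries of $e_i$ for all $i\in M_0$. Put
$$R':=R_0+J.$$
This is a subring of $R$, and $|R'/J|\le\mu$.

*We show $Y\to K(R')$.* Let $P'_m$ be the image of $e_m$ over $R'$. The chosen isomorphisms are defined over $R'$, so $P'_m\oplus P'_{m'}\cong P'_{m+m'}$. In particular, every $P'_m$ is a summand of $P'_u=R'$. For $i\in M_0$ and $\lambda\in\Lambda$, the matrix $\lambda e_i$ has entries in $J$. Thus $\Lambda$ acts on $P'_i$ by $R'$-endomorphisms, and $P'_i$ is linear. The objects $S_h=P'_h$ and $Z_d=P'_{\hat d}$ satisfy (2). By Lemma 2.4, $R'$ is infinite and $Y\to K(R')$.

*We show $K(R')\to Y$.* The inclusion $R'\subseteq R$ induces a monoid homomorphism $\psi\colon M(\operatorname{Proj}(R'))\to M$. The map $\nu\psi$ restricts to a group homomorphism $K\to H$, which sends $[R']$ to $u$ and $\varepsilon$ to $0$. It remains to prove $\nu\psi(z)\in D$ for every linear $z$.

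Let $z$ be given by an idempotent $n\times n$ matrix $e$ over $R'$. Its image in $\operatorname{Proj}(R'/J)$ is linear and has at most $\mu$ endomorphisms. By (1), this image is zero, so $e$ has entries in $J$.

Hence $P:=eR^n$ equals $e(J^{\oplus n})$, which is a sum of homomorphic images of modules $P_i$ with $i\in M_0$. As $P$ is finitely generated and projective, it is a summand of a finite direct sum of such modules. Therefore $\psi(z)=[P]\in M_0$, and $\nu\psi(z)\in D$. ∎

**Corollary 2.8.** *If the group of $Y$ has fewer than $|\Lambda|$ elements, then $\mathcal W(X)\le\mathcal W(Y)$ if and only if $X\to Y$.*

*Proof.* One direction is part of Lemma 2.5. For the other, take $R'$ from Lemma 2.7. By Lemma 2.4 we have $\mathcal W(X)\le\mathcal W(Y)\le\operatorname{Clo}(R')$, and thus $X\to K(R')\to Y$. ∎

## 3 The Splitting Tree of a Lattice

From now on $L$ is a fixed lattice. In this section we represent the elements of $L$ by cones, so that joins become sums and meets correspond to decompositions of functionals.

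We build a forest in which every node $x$ has a *type* $\tau(x)\in L$.

- For every $a\in L$ there is a root $\rho_a$ of type $a$.
- For every node $x$ and every pair $(b,c)\in L^2$ with $\tau(x)\le b\vee c$, the node $x$ has a new *pair of children* $(y,z)$ of types $b$ and $c$.

Let $E$ be the group generated by the nodes, subject to $x=y+z$ for every pair of children $(y,z)$ of $x$.

A homomorphism out of $E$ can be defined by recursion on the depth. One chooses arbitrary values at the roots and, for each pair of children, any two values whose sum is the value of the parent. In particular, $E$ is free on the roots and the first children.

Let $T_a$ be the set of nodes of type at most $a$, and let $C_a\subseteq E$ be the submonoid generated by $T_a$.

**Example 3.1.** Let $L=M_3$ with atoms $a,b,c$. The root $\rho_c$ is a sum of nodes of types $a$ and $b$. The summand of type $a$ is in turn a sum of nodes of types $b$ and $c$, and this continues forever. △

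**Lemma 3.2.** *Let $a,b,d\in L$.*

1. *$C_{a\vee b}=C_a+C_b$.*
2. *If $a\not\le d$, then there is a homomorphism $f\colon E\to\mathbb Z$ with $f\ge0$ on $C_d$ and $f(\rho_a)<0$.*

*Proof.* (1) The inclusion $\supseteq$ is clear. Conversely, every node in $T_{a\vee b}$ has a pair of children of types $a$ and $b$.

(2) Put $f(\rho_a)=-1$ and $f=0$ on the other roots. Let $(y,z)$ be a pair of children of $x$. If one of them is not in $T_d$, give it the value $f(x)$ and give the other the value $0$. Otherwise $x\in T_d$, so $f(x)\ge0$ by induction, and we put $f(y)=f(x)$ and $f(z)=0$. ∎

For meets we want to decompose a functional that is nonnegative on $C_{a_1\wedge a_2}$ into functionals that are nonnegative on $C_{a_1}$ and on $C_{a_2}$. The next lemma does this by a rule that applies to *every* functional. It is essential that the maps $\eta_i$ do not depend on $f$.

**Lemma 3.3.** *Let $a_1,a_2\in L$ and $c=a_1\wedge a_2$. There are maps $\eta_i\colon T_{a_i}\to C_c$, for $i=1,2$, with the following property. Every homomorphism $f\colon E\to\mathbb Z$ is a sum $f_1+f_2$ of homomorphisms such that*
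$$f_i(x)\ge f(\eta_i(x))\qquad\text{for }i=1,2\text{ and all }x\in T_{a_i}.\tag{3}$$

*Proof.* For a node $x$, let $I(x)=\{i\mid x\in T_{a_i}\}$. For a pair of children $(y,z)$ of $x$ we have $I(y)\cap I(z)\subseteq I(x)$. We define the $\eta_i$ and the $f_i$ by recursion on the depth. No choice concerning the $\eta_i$ will depend on $f$.

Let $j\in\{1,2\}$ with $I(x)\neq\{j\}$. To *assign $x$ to $j$* means to put
$$f_j(x)=f(x),\qquad f_{3-j}(x)=0,\qquad \eta_j(x)=x,\qquad \eta_{3-j}(x)=0,$$
where $\eta_i(x)$ is only defined for $i\in I(x)$. If $j\in I(x)$, then $I(x)=\{1,2\}$, so $\eta_j(x)\in C_c$ as required. An assigned node satisfies (3) with equality, and every node can be assigned to some $j$.

We maintain that all nodes $x$ with $I(x)=\{1,2\}$ are assigned. Assign the roots arbitrarily. Now let $(y,z)$ be a pair of children of a node $x$ that has been treated. We specify values $f_1(y),f_2(y)$ with sum $f(y)$, and always put $f_k(z)=f_k(x)-f_k(y)$ for $k=1,2$. Up to exchanging $y$ and $z$, there are four cases.

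1. $I(z)=\emptyset$. Assign $y$ arbitrarily. There is no condition at $z$.

2. $I(y)=I(z)=\{1,2\}$. Then $I(x)=\{1,2\}$, so $x$ is assigned to some $j$. Assign both $y$ and $z$ to $j$. This agrees with the formula for $f_k(z)$.

3. $I(z)=\{i\}$ and $i\in I(y)$. Then $i\in I(x)$. Assign $y$ to $3-i$ and put $\eta_i(z)=\eta_i(x)$. Since $f_i(y)=0$, we get $f_i(z)=f_i(x)\ge f(\eta_i(z))$.

4. $I(y)=\{1\}$ and $I(z)=\{2\}$. Put $\eta_1(y)=\eta_2(z)=0$, $f_1(y)=n$ and $f_2(y)=f(y)-n$. Here $n\ge0$ is chosen so large that $f_2(z)=f_2(x)-f(y)+n\ge0$.

By construction $f_1$ and $f_2$ are homomorphisms with sum $f$ that satisfy (3). ∎

## 4 From Lattices to Preordered Groups

The goal of this section is to embed $L$ into $\mathfrak P$. A coproduct in $\mathfrak P$ identifies only the points, so it cannot identify two copies of $E$. We therefore attach to each $\xi\in E$ a condition on a single point, in a way that is additive in $\xi$.

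**Example 4.1.** Let $\xi=\sum_n s_n2^n$ be a $2$-adic integer. For $(H,D,v)$, consider the system $z_n=s_nv+2z_{n+1}$, $n\ge0$, together with the constraint $z_0\in D$. It says that a $2$-adic limit "$\xi v$" exists in the cone. Solutions for two coefficient sequences add up to a solution for their sum. △

This example provides only continuum many conditions. To handle lattices of any size, we replace the group $\mathbb Z[1/2]$, which underlies this system of equations, by a large rigid group.

### 4.1 Systems with Unique Solutions

Every cotorsion-free ring is the endomorphism ring of arbitrarily large torsion-free groups. We need the following special case.

**Theorem 4.2** (Dugas and Göbel [5], Corner and Göbel [4]). *There are torsion-free groups $G$ of arbitrarily large rank with $\operatorname{End}(G)\cong\mathbb Z[1/2]$.*

Fix such a group $G$ of rank at least $\kappa:=|E|$. Then $G$ is a $\mathbb Z[1/2]$-module, and all its endomorphisms are scalar multiplications. Fix a surjection $\pi\colon F\to G$ from a free group, with kernel $N$, and an element $t\in F$ with $\pi(t)\ne0$.

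**Definition 4.3.** Let $Y=(H',D',v)$. A homomorphism $\sigma\colon N\to H'$ is *solvable in $Y$* if it extends to a homomorphism $z\colon F\to H'$ with $z(t)\in D'$.

Solvability does not depend on the point $v$. The solvable maps form a submonoid of $\operatorname{Hom}(N,H')$, and composition with a morphism preserves solvability.

**Lemma 4.4.** *There is a homomorphism $E\to\operatorname{Hom}(N,\mathbb Z)$, $\xi\mapsto\sigma_\xi$, such that $\sigma_\xi$ extends to a homomorphism $F\to\mathbb Z$ only if $\xi=0$.*

*Proof.* The quotient of $\operatorname{Hom}(N,\mathbb Z)$ by the extendable maps is $\operatorname{Ext}(G,\mathbb Z)$. The group $G$ contains a direct sum of $\kappa$ copies of $\mathbb Z[1/2]$. Hence $\operatorname{Ext}(G,\mathbb Z)$ maps onto
$$\operatorname{Ext}(\mathbb Z[1/2],\mathbb Z)^\kappa\cong(\widehat{\mathbb Z}_2/\mathbb Z)^\kappa,$$
where $\widehat{\mathbb Z}_2$ is the group of $2$-adic integers. The group $\widehat{\mathbb Z}_2/\mathbb Z$ has elements of infinite order. So $\operatorname{Ext}(G,\mathbb Z)$ contains $\kappa$ elements that are linearly independent over $\mathbb Z$. Map a basis of $E$ to representatives of distinct such elements. ∎

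Next we need a second tree, which records repeated decompositions of the point. Consider words $w$ over the alphabet $L^2\times\{1,2\}$. Let $U$ be the group with generators $u_w$ and relations
$$u_w=u_{w(p,1)}+u_{w(p,2)}\qquad(w\text{ a word},\ p\in L^2).$$
Like $E$, the group $U$ is free. We write $u$ for the generator indexed by the empty word.

For $\omega\in E\otimes U$, define $\sigma_\omega\colon N\to U$ additively in $\omega$ by $\sigma_{\xi\otimes v}(n)=\sigma_\xi(n)\,v$. We adjoin an extension of each $\sigma_\omega$ by putting
$$H:=\bigl(U\oplus(F\otimes E\otimes U)\bigr)\big/\bigl\langle \sigma_\omega(n)-n\otimes\omega\mid n\in N,\ \omega\in E\otimes U\bigr\rangle .$$
Since $E\otimes U$ is free, $N\otimes E\otimes U$ embeds into $F\otimes E\otimes U$. The group $H$ is a pushout along this embedding, so we have an exact sequence
$$0\to U\to H\to G\otimes E\otimes U\to0 .$$
The map $z_\omega\colon F\to H$, $s\mapsto s\otimes\omega$, extends $\sigma_\omega$.

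For $\Omega\subseteq E\otimes U$, let $H(\Omega)$ be the group $H$ with point $u$ and with the cone generated by $\{z_\omega(t)\mid\omega\in\Omega\}$.

**Lemma 4.5.** *The map $\sigma_\omega$ is solvable in $H(\Omega)$ if and only if $\omega$ lies in the submonoid generated by $\Omega$.*

*Proof.* The homomorphism $\omega\mapsto z_\omega(t)$ is injective, because $\pi(t)\otimes\omega\neq0$ for $\omega\ne0$. It therefore suffices to show that $z_\omega$ is the only extension of $\sigma_\omega$. Two extensions differ by a map that factors through $\pi$, so we have to prove $\operatorname{Hom}(G,H)=0$.

Let $\psi\colon G\to H$, and let $\bar\psi$ be its composition with $H\to G\otimes E\otimes U$. Fix a basis $(b_k)$ of $E\otimes U$. Each coordinate of $\bar\psi$ is an endomorphism of $G$, so
$$\bar\psi(g)=\sum_k q_kg\otimes b_k\qquad\text{with }q_k\in\mathbb Z[1/2].$$
Evaluating at $\pi(t)$ shows that only finitely many $q_k$ are nonzero. Let $m$ be a power of $2$ such that all $mq_k$ are integers, and put $\omega'=\sum_k mq_kb_k$.

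The map $z_{\omega'}-m\psi\pi$ takes its values in $U$ and extends $\sigma_{\omega'}$. Write $\omega'=\sum_j\xi_j\otimes v_j$ with distinct basis elements $v_j$ of $U$. Taking the $v_j$-coordinate shows that $\sigma_{\xi_j}$ extends to a homomorphism $F\to\mathbb Z$. By Lemma 4.4, all $\xi_j$ vanish.

Hence all $q_k$ vanish, and $\psi(G)\subseteq U$. But $\psi(G)$ is $2$-divisible and $U$ is free, so $\psi=0$. ∎

### 4.2 The Embedding

For $p=(a_1,a_2)\in L^2$, let $\eta^p_1,\eta^p_2$ be the maps from Lemma 3.3. Put $B:=H(\Omega_0)$, where
$$\Omega_0:=\bigl\{x\otimes u_{w(p,i)}-\eta^p_i(x)\otimes u_w\ \bigm|\ w\text{ a word},\ p=(a_1,a_2)\in L^2,\ i\in\{1,2\},\ x\in T_{a_i}\bigr\}.$$

The object $B$ is self-similar. For a letter $\alpha$, the rule $u_w\mapsto u_{\alpha w}$ defines an endomorphism $\lambda_\alpha$ of $U$. It induces endomorphisms of $E\otimes U$ and of $H$, with $\lambda_\alpha\circ z_\omega=z_{\lambda_\alpha\omega}$. Since $\lambda_\alpha(\Omega_0)\subseteq\Omega_0$, we obtain a morphism
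$$\lambda_\alpha\colon B\to B\langle u_\alpha\rangle.\tag{4}$$

For an element $v$ of any group, write $\sigma_\xi\cdot v$ for the map $n\mapsto\sigma_\xi(n)v$. For a node $x$, let $Q_x$ be the group
$$(\mathbb Z\oplus F)/\{\sigma_x(n)-n\mid n\in N\},$$
with point $1\in\mathbb Z$ and with the cone generated by $t$. If $Y$ has point $v$, then $Q_x\to Y$ if and only if $\sigma_x\cdot v$ is solvable in $Y$.

For $a\in L$ we define
$$X_a:=B\sqcup\bigsqcup_{x\in T_a}Q_x .$$
Since solvable maps form a submonoid, every $Y$ with point $v$ satisfies
$$X_a\to Y\quad\text{iff}\quad B\to Y\text{ and }\sigma_\xi\cdot v\text{ is solvable in }Y\text{ for all }\xi\in C_a.\tag{5}$$

**Theorem 4.6.** *The map $a\mapsto X_a$ is a lattice embedding of $L$ into $\mathfrak P$.*

*Proof. Joins.* By (5) and Lemma 3.2(1), we have $X_{a\vee b}\to Y$ if and only if $X_a\to Y$ and $X_b\to Y$. So the map preserves joins, and in particular it is monotone.

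*Meets.* Let $p=(a_1,a_2)$ and $c=a_1\wedge a_2$. By monotonicity, it suffices to show $X_{a_1}\times X_{a_2}\to X_c$. Let $v$ be the point of $X_c$ and let $\beta\colon B\to X_c$ be a morphism. Put $v_i=\beta(u_{(p,i)})$, so that $v=v_1+v_2$.

By (4), the map $\beta\circ\lambda_{(p,i)}$ is a morphism $B\to X_c\langle v_i\rangle$. For $x\in T_{a_i}$, let $\omega=x\otimes u_{(p,i)}-\eta_i^p(x)\otimes u$. Then
$$\sigma_x\cdot v_i=\beta\circ\sigma_\omega+\sigma_{\eta^p_i(x)}\cdot v .$$
The first summand is solvable in $X_c$ because $\omega\in\Omega_0$. The second is solvable by (5), because $\eta^p_i(x)\in C_c$.

So (5) gives morphisms $\varphi_i\colon X_{a_i}\to X_c\langle v_i\rangle$. The map $(h_1,h_2)\mapsto\varphi_1(h_1)+\varphi_2(h_2)$ is a morphism $X_{a_1}\times X_{a_2}\to X_c$.

*Injectivity.* Let $a\not\le d$ and take $f$ from Lemma 3.2(2). We define homomorphisms $f_w\colon E\to\mathbb Z$ by recursion on the word $w$. For the empty word take $f$. Given $f_w$ and $p\in L^2$, let
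$$f_w=f_{w(p,1)}+f_{w(p,2)}$$
be a decomposition as in Lemma 3.3.

The rule $u_w\mapsto f_w$ respects the relations of $U$. Hence there is a homomorphism $\Phi\colon E\otimes U\to\mathbb Z$ with $\Phi(\xi\otimes u_w)=f_w(\xi)$. Consider the submonoid $\Omega=\{\omega\mid\Phi(\omega)\ge0\}$.

By (3) we have $\Omega_0\subseteq\Omega$, so $B\to H(\Omega)$. By Lemma 4.5, the map $\sigma_\xi\cdot u=\sigma_{\xi\otimes u}$ is solvable in $H(\Omega)$ if and only if $f(\xi)\ge0$. This holds for all $\xi\in C_d$ and fails for $\xi=\rho_a$. By (5), we have $X_d\to H(\Omega)$ and $X_a\not\to H(\Omega)$. Therefore $X_a\not\to X_d$. ∎

## 5 Proof of the Main Result

We now compose the maps of Sections 2 and 4.

**Theorem 5.1.** *Every lattice is isomorphic to a sublattice of $\mathfrak L$. The representing varieties can be chosen to be congruence permutable.*

*Proof.* Let $L$ be a lattice and let $(X_a)_{a\in L}$ be as in Theorem 4.6. Choose an uncountable field $\Lambda$ that is larger than each of the groups of the $X_a$. By Lemma 2.5 and Corollary 2.8, the map $a\mapsto\mathcal W(X_a)$ is a lattice embedding.

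For the second statement, let $\mathcal M$ be the variety with one Maltsev operation, $m(x,y,y)\approx x\approx m(y,y,x)$. The map $a\mapsto\mathcal W(X_a)\vee\mathcal M$ clearly preserves joins.

For meets, repeat the proof of Lemma 2.5 with $\mathcal V=\mathcal W(X_1\times X_2)\vee\mathcal M$. The objects $A_i$ are retracts of $A$, say with inclusion $\iota$ and retraction $r$. They inherit the Maltsev operation $r\circ m\circ(\iota\times\iota\times\iota)$. Thus $\mathcal W(X_i)\vee\mathcal M\le\operatorname{Clo}(A_i)$, and the argument goes through.

Finally, $\operatorname{Clo}(R')$ contains the Maltsev operation $x-y+z$. So the proof of Corollary 2.8 shows that $\mathcal W(X_a)\le\mathcal W(X_d)\vee\mathcal M$ implies $X_a\to X_d$, and hence $a\le d$. ∎

Universal sentences are inherited by sublattices, which gives the following.

**Corollary 5.2.** *A universal sentence in the language $\{\vee,\wedge\}$ holds in $\mathfrak L$ if and only if it holds in all lattices. In particular, $\mathfrak L$ satisfies no nontrivial lattice identity or quasi-identity, and it is neither meet- nor join-semidistributive.*

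Rings, ordered by the existence of homomorphisms and taken up to equivalence, also form a lattice. Its joins are coproducts and its meets are direct products.

**Corollary 5.3.** *Every lattice is isomorphic to a sublattice of the homomorphism order of rings.*

*Proof.* An interpretation of $\mathcal W(X)$ in $\operatorname{Clo}(R)$ is a choice of one coefficient in $R$ for each argument of each operation symbol. These coefficients are subject to the ring equations obtained by comparing coefficients in the identities. Let $R(X)$ be the ring with these generators and relations. By Lemma 2.4, $R(X)$ maps to $R$ if and only if the object $R$ is infinite and $X\to K(R)$. Hence $X\mapsto R(X)$ is monotone and preserves joins.

For $R=R(X_1\times X_2)$, the proof of Lemma 2.5 gives $R\cong A_1\oplus A_2$ with
$$\mathcal W(X_i)\le\operatorname{Clo}(A_i)\cong\operatorname{Clo}(\operatorname{End}A_i).$$
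This yields homomorphisms $R(X_1)\times R(X_2)\to\operatorname{End}A_1\times\operatorname{End}A_2\to R$. So meets are preserved.

Now take $X_a$ and $\Lambda$ as in the proof of Theorem 5.1. If $R(X_a)$ maps to $R(X_d)$, then it maps to the ring $R'$ of Lemma 2.7 for $Y=X_d$. Thus $X_a\to K(R')\to X_d$, and $a\le d$. ∎

## 6 Concluding Remarks and Open Problems

Our varieties have uncountable signatures even when $L$ is finite. Theorem 5.1 therefore says nothing about strong Maltsev conditions, which correspond to finitely presented varieties.

**Problem 6.1.** Does every finite lattice embed into the lattice of interpretability types of finitely presented varieties?

The construction also depends on nontrivial unary terms, so it does not apply to idempotent varieties.

**Problem 6.2.** Does every lattice embed into the lattice of interpretability types of idempotent varieties? Does $M_3$?
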